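# Hamilton cycles in random key graphs and in superpositions of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random key graph, each of $n$ vertices receives $d$ random keys out of $m$, and vertices sharing a key are adjacent. Its Hamiltonicity threshold was known for bounded $d$ and for $d\gg\log^3 n$. We close the gap: for every $d=d(n)\ge3$, if $d^2n/m=\log n+\log\log n+c$, the probability of a Hamilton cycle tends to $e^{-e^{-c}}$. We also prove a hitting-time theorem for superpositions of Bernoulli random graphs, with no assumption on the number, sizes or densities of the layers: the union becomes Hamiltonian exactly when its minimum degree reaches two. Both results extend to perfect matchings, edge-disjoint Hamilton cycles and $k$-connectivity.

## 1. Introduction

All graphs have vertex set $[n]$, the integer $k\ge1$ is fixed, and $L=\log n$. "Whp" means with probability tending to 1 as $n\to\infty$.

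A graph has **property $\mathcal P_k$** if it is $k$-connected and contains $\lfloor k/2\rfloor$ Hamilton cycles and, for odd $k$, a matching of size $\lfloor n/2\rfloor$, all pairwise edge-disjoint. Thus $\mathcal P_2$ is Hamiltonicity. The property is increasing and implies minimum degree $\delta\ge k$.

### 1.1 Random key graphs

In the *random key graph*, or *uniform random intersection graph*, $G(n,m,d)$, the vertices independently receive uniform $d$-subsets of $[m]$. Two vertices are adjacent if their sets meet. The problem is to find its threshold for Hamiltonicity, as Komlós and Szemerédi [13] did for $G(n,p)$. The previous results are as follows.

- Nikoletseas, Raptopoulos and Spirakis [15] and Bloznelis and Radavičius [7] gave sufficient conditions. The latter is $n=\frac m2(\log m+\log\log m+\omega(1))$.
- Rybarczyk [18] found the threshold for $m=n^\beta$ with $\beta>1$.
- Zhao, Yağan and Gligor [21] found the limit laws for Hamilton cycles and perfect matchings when $m\gg n\log^5n$. At the threshold this means $d\gg\log^3n$. They left smaller $m$ as an open direction.
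- Rybarczyk [20] found the Hamiltonicity threshold for bounded $d$.
- Bloznelis and Łuczak [6] found the limit law for perfect matchings in a range which, as noted in [21], requires $m=o(n/\log^{3/5}n)$.

To my knowledge, Hamiltonicity remained open for unbounded $d=O(\log^3n)$. This range includes the basic case $m=\Theta(n)$, where the perfect matching threshold was also open.

**Theorem 1.** *Let $d=d(n)$ and $m=m(n)$ be arbitrary with $3\le d\le m$. Define $c_n$ by*
$$\frac{d^2n}{m}=\log n+(k-1)\log\log n+c_n .$$
*Then $G=G(n,m,d)$ satisfies*
$$\mathbb P(G\in\mathcal P_k)=\mathbb P(\delta(G)\ge k)+o(1)=\exp\Big(-\frac{e^{-c_n}}{(k-1)!}\Big)+o(1).$$

Our proof does not cover $d=2$, which belongs to the bounded case of [20]. For $d=1$ the graph is a disjoint union of cliques.

### 1.2 Superpositions

Fix $\varepsilon\in(0,1/2]$. A **layer** is a random graph of one of two kinds.

- A *Bernoulli layer* of type $(x,y)$, with $2\le x\le n$ and $0\le y\le1$: choose a uniform $x$-subset of $[n]$ and join its pairs independently with probability $y$. These are the layers of Bloznelis and Leskelä [5].
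- A *pattern layer*: a uniformly random copy of a given graph with at most $(1-\varepsilon)n$ non-isolated vertices and maximum degree at most $\log n/(\log\log n)^2$.

**Theorem 2.** *Let $H_1,\dots,H_T$ be independent layers, where $T$, the types and the patterns depend on $n$ arbitrarily. Let $G_t=H_1\cup\dots\cup H_t$.*

*(a) Whp, for every $t\le T$, the graph $G_t$ has $\mathcal P_k$ if and only if $\delta(G_t)\ge k$.*

*(b) If also $x\le(1-\varepsilon)n$ for every Bernoulli layer, then*
$$\mathbb P(G_T\in\mathcal P_k)=e^{-\theta}+o(1),\qquad \theta=n\,\mathbb P\Big(\sum_{t\le T}\deg_{H_t}(1)<k\Big).$$

Since the parameters are arbitrary, the errors are uniform in them. So (a) also holds for random parameters, by conditioning. In particular it covers the binomial random intersection graph $G(n,m,p)$ and its inhomogeneous version for all parameter values.

The following were known.

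- When all layers are single edges, (a) is classical [1, 8, 9].
- For cliques of one fixed size and $k=2$, (b) is due to Poole [16]. He conjectured (a), and Bal, Berkowitz, Devlin and Schacht [3] proved it.
- Rybarczyk [19] proved zero–one laws for Hamiltonicity of $G(n,m,p)$ when $m\gg\log^2n$. For the inhomogeneous model she required $\max p_i=o(1/\log n)$. Her bounds there match when a positive proportion of the incidences come from cliques of size two.
- For general Bernoulli layers and for random copies of graphs, connectivity and $k$-connectivity thresholds were known under moment conditions on the layers [2, 4]. I know of no Hamiltonicity theorem in this generality.

Both restrictions on patterns are needed in some form. A single spanning triangle factor has $\delta=2$ and is disconnected. A union of $\lfloor2n/5\rfloor$ random stars with $\lceil5\log n\rceil$ leaves each has $\delta\ge2$ whp, but its non-centres form an independent set of size more than $n/2$.

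### 1.3 Method

Bloznelis and Leskelä [5] find the giant component of a superposition by replacing each layer with its transitive closure. A whole layer then acts as one independent step. They finish by sprinkling, with the layers split into red and blue.

We use this idea for vertex expansion. For a set $S$, we take the transitive closure of the edges meeting $S$ and record the rank of the resulting partition of $S$. An exponential weight in this rank and in $|N(S)|$ can be estimated one layer at a time, or one vertex at a time in the key graph. This shows that small sets expand once the minimum degree permits. Red edges make large sets expand, and blue edges complete the cycles.

The completion step uses Pósa's rotations [17], a union bound over sparse expanders (see [14]), and a tight-set argument in the style of Friedman and Pippenger [11]. Extracting random edges from cliques is an idea of Rybarczyk [18].

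## 2. Preliminaries

All inequalities are for large $n$. Implied constants may depend on $k$, $\varepsilon$ and other fixed quantities. Put
$$\ell=\lceil n/L^{10k+40}\rceil,\qquad z=1/L .$$
Let $N_H(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N_H[S]=S\cup N_H(S)$. Write $\operatorname{ind}(H)$ for the independence number.

Call two vertices of $S$ *equivalent* if they are joined by a path in $H$ all of whose edges meet $S$. Define
$$\rho_H(S)=|S|-(\text{number of equivalence classes}).$$
The set $S$ is **linked** if it has a single class. Each class is itself linked, and different classes have disjoint closed neighbourhoods. Summing over classes gives the following.

**Observation 3.** *Suppose $\delta(G)\ge k$ and no linked set $S$ with $2\le|S|\le\ell$ has $|N_G(S)|\le k|S|$. Then*
$$|N_G(S)|\ge k|S|\quad\text{whenever }|S|<\ell. \tag{1}$$

We use the following standard facts.

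- **Maclaurin's inequality.** If $j$ entries are sampled without replacement from a list of nonnegative numbers with mean $g$, their expected product is at most $g^j$.
- **Chernoff's bound.** A binomial $X$ satisfies $\mathbb P(X\le\mathbb EX/2)\le e^{-\mathbb EX/8}$.
- **Method of moments.** If a nonnegative integer variable $X$ has factorial moments $\mathbb E(X)_j\sim\theta^j$ for each fixed $j$, where $\theta=\theta(n)$, then $\mathbb P(X=0)=e^{-\theta}+o(1)$. (On subsequences where $\theta\to0$ or $\theta\to\infty$, use Markov's or Chebyshev's inequality.)
- **Pósa's lemma** [17, 14]. If a graph has a Hamilton path starting at $u$, there is a nonempty set $X$ of final vertices of such paths with $|N(X)|<2|X|$.
- **Finner's inequality** [10]. If $f_i\ge0$ are functions of independent variables, and each variable enters at most two of them, then $\mathbb E\prod f_i\le\prod(\mathbb Ef_i^2)^{1/2}$.
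- **The Efron–Stein inequality.** A function $f$ of independent Bernoulli($y$) variables has $\operatorname{Var}f\le y\sum_e\mathbb E(\Delta_ef)^2$, where $\Delta_ef$ is the change caused by switching variable $e$ from 0 to 1.

## 3. From expansion to $\mathcal P_k$

Fix $\alpha\in(0,1)$ and put $\gamma=\alpha^2/12$. Let $R$ be a deterministic graph such that
$$|N_R(S)|>k|S|\quad\text{whenever }\ell\le|S|\le\alpha n. \tag{2}$$

Call a random sequence of pairs $e_1,\dots,e_M$ **fresh** if
$$\mathbb P(e_i\in Q\mid e_1,\dots,e_{i-1})\ge\alpha^2/3$$
for every $i$ and every set $Q$ of at least $\alpha^2n^2/3$ pairs. This holds if, given the past, $e_i$ is a uniform pair inside a set of at least $(1-2\gamma)n$ vertices. In particular it holds for a concatenation of independent uniform ordered matchings, each with at most $\gamma n$ edges.

**Proposition 4.** *Let $R$ satisfy (2). Let $B=(e_1,\dots,e_M)$ be fresh, with $\operatorname{ind}(R)+\ell L=o(M)$. Then whp every graph $G\supseteq R\cup B$ satisfying (1) has $\mathcal P_k$.*

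The graph $G$ may depend on $B$ in any way. The next lemma makes this possible.

**Lemma 5.** *If $G\supseteq R$ satisfies (1), there is $F\subseteq E(G)$ with $|F|\le(k+1)\ell$ such that $H=R\cup F$ satisfies*
$$|N_H[S]|\ge(k+1)|S|\quad\text{whenever }|S|\le\alpha n. \tag{3}$$

*Proof.* The graph $G$ satisfies (3). Choose a minimal $F\subseteq E(G)\setminus E(R)$ for which $H=R\cup F$ does. Call a set of size at most $\alpha n$ *tight* if it gives equality in (3).

By (2), tight sets have size less than $\ell$. The function $|N_H[S]|-(k+1)|S|$ is submodular and $2\ell\le\alpha n$, so a union of two tight sets is tight. Hence the union $U$ of all tight sets is tight, and $|U|<\ell$.

By Hall's theorem there are disjoint sets $P(u)\subseteq N_H[\{u\}]$ of size $k+1$, one for each $u\in U$. Comparing sizes shows that $N_H[S]=\bigcup_{u\in S}P(u)$ for every tight $S$.

Let $e\in F$. Deleting $e$ violates (3) for some $S$. So $S$ is tight and $e=uv$, where $v\notin S$ and $u$ is the only neighbour of $v$ in $S$. This forces $v\in P(u)$. Hence $|F|\le(k+1)|U|$. ∎

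For a graph $W$, let $h(W)$ be the least number of non-edges of $W$ on a Hamilton cycle of $K_n$. Let $g(W)$ be $\lfloor n/2\rfloor$ minus the matching number of $W$. The next lemma is a version of the standard booster lemmas [12, 14].

**Lemma 6.**

*(i) $h(W)$ and $g(W)$ are at most $\operatorname{ind}(W)$.*

*(ii) If $h(W)>0$ and $|N_W(S)|\ge2|S|$ for all $|S|\le\alpha n$, then at least $\alpha^2n^2/2$ pairs $e$ have $h(W+e)<h(W)$.*

*(iii) If $g(W)>0$ and $|N_W(S)|\ge|S|$ for all $|S|\le\alpha n$, then at least $\alpha^2n^2/2$ pairs $e$ have $g(W+e)<g(W)$.*

*Proof.* (i) Partition the vertices into as few paths of $W$ as possible. There are at least $h(W)$ paths, and one end from each gives an independent set. The vertices missed by a maximum matching are also independent.

(ii) Add to $W$ all but one of the non-edges on an optimal cycle. The resulting graph $W'$ has a Hamilton path and still expands. By Pósa's lemma, more than $\alpha n$ vertices are ends of Hamilton paths of $W'$. By the same lemma, each is joined by Hamilton paths to more than $\alpha n$ vertices. Adding any such pair to $W$ reduces $h$.

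(iii) Take a maximum matching, missing vertices $u$ and $v$. Let $X\ni v$ be the set of vertices reachable from $v$ by alternating paths of even length.

We claim that each $y\in N(X)$ is matched to a vertex of $X$. Take such a path ending at a neighbour of $y$. If $y$ lies on the path, its mate is the next vertex. Otherwise $y$ is matched, since there is no augmenting path, and the path extends through $y$ to its mate. This proves the claim. As $v$ is unmatched, $|N(X)|<|X|$, so $|X|>\alpha n$.

For each $x\in X$, switching along the path gives a maximum matching missing $u$ and $x$. Repeat the argument from $u$ in that matching. This gives more than $\alpha n$ vertices $x'$ such that some maximum matching misses both $x$ and $x'$. Adding $xx'$ reduces $g$. ∎

*Proof of Proposition 4.* There are at most $n^{2(k+1)\ell}=e^{o(M)}$ sets $F$ of at most $(k+1)\ell$ pairs. By Lemma 5, it suffices to fix $H=R\cup F$ satisfying (3) and prove
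$$\mathbb P(H\cup B\notin\mathcal P_k)\le e^{-\Omega(M)}.$$

*Connectivity.* If $|X|<k$, then by (3) every component of $H-X$ has more than $\alpha n$ vertices. The probability that $B$ has no edge between two given components is at most $e^{-\alpha^2M/3}$. There are at most $n^k\alpha^{-2}=e^{o(M)}$ choices of $X$ and the two components.

*Cycles and matching.* Add $e_1,e_2,\dots$ one at a time. Let $W$ be the current graph minus the edges of the $j$ Hamilton cycles set aside so far. While $j<\lfloor k/2\rfloor$, the potential is $h(W)$, and we set aside a cycle whenever it reaches zero. After that, if $k$ is odd, the potential is $g(W)$.

The removed edges have maximum degree $2j\le k$. Hence $|N_W(S)|\ge(k-2j)|S|$ for $|S|\le\alpha n$. Also, an independent set of $W$ induces a $(k+1)$-colourable subgraph of $R$, so $\operatorname{ind}(W)\le(k+1)\operatorname{ind}(R)$.

By Lemma 6(i), we finish after at most $k(k+1)\operatorname{ind}(R)=o(M)$ decreases of the potential. Until then, at least $\alpha^2n^2/2-kn\ge\alpha^2n^2/3$ pairs outside the removed cycles cause a decrease. By freshness and Chernoff's bound, we fail to finish with probability at most $e^{-\alpha^2M/24}$. ∎

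## 4. Random key graphs

Put $\mu=d^2n/m$. Let $p(K)$ be the probability that a uniform $d$-set meets a given $K$-set of keys. Then
$$1-e^{-Kd/m}\le p(K)\le Kd/m .$$
A uniform $d$-set meets each of $j$ given disjoint $d$-sets with probability at most $d^j(d/m)^j=(\mu/n)^j$.

### 4.1 Small sets

**Lemma 7.** *Let $\mu\le4L$ and $1\le|S|=s\le\ell$. Let $u,w\ge1$ satisfy $uw\le n/(sL^2)$ and $u^d\le e^\mu$. Then, for an absolute constant $C$ and all $r\ge0$,*
$$\mathbb P\big(|N(S)|\le ks,\ \rho(S)\ge r\big)\le(CL^k)^s\,w^{-r}u^{-ds}.$$

*Proof.* Reveal the $sd$ keys of the vertices of $S$ one at a time. Let $K$ be the number of distinct keys. Each draw repeats an earlier key with conditional probability at most $sd/(m-d)\le2sd/m$. Therefore
$$\mathbb E(uw)^{sd-K}\le(1+2uwsd/m)^{sd}\le\exp(2uws^2\mu/n)\le e^s. \tag{4}$$

For $v\notin S$, let $j_v$ be the number of components of $G[S]$ in which $v$ has a neighbour. Each repeated key merges at most two components of $G[S]$, so
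$$\rho(S)\le sd-K+\sum_{v\notin S}(j_v-1)_+ .$$

Given the keys of $S$, the $j_v$ are independent. Vertices in different components have disjoint key sets, so $\mathbb P(j_v\ge j)\le(s\mu/n)^j/j!$. Since $ws\mu/n\le1$,
$$\mathbb E\big[z^{\mathbf 1(j_v\ge1)}w^{(j_v-1)_+}\big]\le1-(1-z)p(K)+w(s\mu/n)^2\le\exp\big(-Kd/m+O(s/n)\big).$$
The last step uses $Kd/m\le s\mu/n$, $z\mu\le4$ and $w(s\mu/n)^2\le16s/n$.

The product of these bounds over $v\notin S$ is at most $e^{-K\mu/d+O(s)}\le u^{-K}e^{O(s)}$. With (4), this gives
$$\mathbb E\big[z^{|N(S)|}w^{\rho(S)}\big]\le e^{O(s)}u^{-ds}\,\mathbb E(uw)^{sd-K}\le C^su^{-ds}.$$
Now apply Markov's inequality. ∎

**Lemma 8.** *If $d\ge2$ and $0.9L\le\mu\le4L$, then whp no linked set $S$ with $2\le|S|\le\ell$ has $|N(S)|\le k|S|$.*

*Proof.* Put $\kappa=n/(sL^2)\ge L^{10k+37}$. Apply Lemma 7 with $u=\kappa^{0.8/d}$, $w=\kappa^{0.6}$ and $r=s-1$. Since $\binom ns\le(eL^2\kappa)^s$, the expected number of such sets of size $s\ge2$ is at most
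$$(eCL^{k+2})^s\kappa^{0.6-0.4s}\le(eCL^{k+2}\kappa^{-0.1})^s\le L^{-s}.$$
The sum over $s$ is $o(1)$. ∎

### 4.2 Large sets

**Lemma 9.** *There is $\alpha=\alpha(k)>0$ such that the following hold whp when $L/10\le\mu\le4L$.*

*(i) If $d\ge1$, then $\operatorname{ind}(G(n,m,d))\le n/\sqrt L$.*

*(ii) If $d\ge2$, then $G(n,m,d)$ satisfies (2).*

*Proof.* (i) Let $s=\lceil n/\sqrt L\rceil$. A given $s$-set is independent with probability at most $\prod_{i<s}e^{-id^2/m}=e^{-\Omega(s\sqrt L)}$. There are at most $(e\sqrt L)^s$ such sets.

(ii) Fix $S$ of size $s=\sigma n$, with $\ell\le s\le\alpha n$. Put
$$\beta=\log(e/\sigma)=O(\log L),\qquad A=64k,\qquad K_0=\lceil A\beta sd/\mu\rceil .$$
Then $K_0\le sd/10$ and $A\sigma\beta/d\le K_0/m\le A\sigma\beta$.

If $\alpha$ is small enough, the number $K$ of keys held by $S$ satisfies
$$\mathbb P(K\le K_0)\le\binom m{K_0}\Big(\frac{K_0}m\Big)^{sd}\le\Big(\frac{eK_0}m\Big)^{sd-K_0}\le(eA\sigma\beta)^{1.8s}\le e^{-1.5\beta s}.$$

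Given keys with $K>K_0$, the variable $|N(S)|$ is binomial with mean at least
$$\tfrac n2(1-e^{-A\sigma\beta})\ge16k\beta s.$$
So $|N(S)|\le ks$ with conditional probability at most $e^{-2\beta s}$. As $\binom ns\le e^{\beta s}$, a union bound finishes the proof. ∎

### 4.3 Proof of Theorem 1

By passing to subsequences, we may treat three ranges separately. Write $p=p(d)$.

**The range $0.9L\le\mu\le4L$.** Give each vertex a uniform red set of $\lceil d/2\rceil\ge2$ keys and an independent uniform blue set of $\lfloor d/2\rfloor\ge1$ keys. Pad their union with uniformly random further keys to size $d$. By symmetry this generates $G=G(n,m,d)$.

The red and blue sets define independent key graphs $R,R'\subseteq G$. Their parameters lie between $\mu/9\ge L/10$ and $4L$. By Lemma 9, whp $R$ satisfies (2) and both graphs have independence number $o(n)$.

In particular, whp $R'$ has a matching with $M=\lfloor\gamma n\rfloor$ edges. Condition on this event and choose an ordered matching $B$ of that size uniformly in $R'$. By symmetry, $B$ is a uniform ordered matching of $K_n$. It is independent of $R$, so Proposition 4 applies given $R$. Together with Lemma 8 and Observation 3, it gives
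$$\mathbb P(\delta(G)\ge k,\ G\notin\mathcal P_k)=o(1).$$

Let $X$ count the vertices of degree less than $k$. Degrees are $\mathrm{Bin}(n-1,p)$ and $p=\mu/n+O(L^2/n^2)$. Hence
$$\mathbb EX\sim\theta:=ne^{-\mu}\frac{\mu^{k-1}}{(k-1)!}=\frac{e^{-c_n}}{(k-1)!}\Big(\frac\mu L\Big)^{k-1}.$$
If $\mu>1.1L$, then $\theta\to0$ and we are done. Otherwise fix $j$ and a $j$-set $S$. We estimate the probability that all its vertices have degree less than $k$.

First consider the contribution of $\rho(S)=0$, where the vertices of $S$ are non-adjacent and no two share a neighbour. Their key sets are disjoint with probability $1-O(p)$. Given disjoint key sets, the other vertices behave independently. Each has no neighbour in $S$ with probability $1-jp+O(p^2)$, and has a specified unique neighbour in $S$ with probability $p+O(p^2)$. By the multinomial formula, the contribution is
$$(1+o(1))\Big(\sum_{i<k}e^{-\mu}\mu^i/i!\Big)^j\sim(\theta/n)^j.$$

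For $\rho(S)\ge1$, apply Lemma 7 with $u=e^{\mu/d}\le n^{0.4}$, $w=n^{1/2}$ and $r=1$. The contribution is at most $n^{-1/2+o(1)}e^{-j\mu}$, which is negligible.

Thus $\mathbb E(X)_j\sim\theta^j$ and $\mathbb P(X=0)=e^{-\theta}+o(1)$, which is the stated formula.

**The range $\mu<0.9L$.** Here $c_n\to-\infty$, and the expected number $n(1-p)^{n-1}$ of isolated vertices tends to infinity. We have
$$1-p(2d)=\prod_{i<d}\Big(1-\frac{2d}{m-i}\Big)\le(1-p)^2.$$
So two given vertices are both isolated with probability at most $(1-p)^{2(n-2)}$. By Chebyshev's inequality, whp there is an isolated vertex.

**The range $\mu>4L$.** Choose an integer $r$ with $2L\le\mu/r\le4L$. By the first case, $G(n,rm,d)$ has $\mathcal P_k$ whp. Reduce its keys modulo $m$ and pad each key set uniformly to size $d$. This preserves all edges and, by symmetry, produces $G(n,m,d)$. ∎

## 5. Superpositions

For a layer, let $q$ be the probability that a given vertex is isolated in it. Put
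$$a=1-q,\qquad\lambda=\min(-\log q,\ L).$$
Then $a\le\lambda\le2La$. For a Bernoulli layer, put $b=(1-y)^{x-1}$. Then $a=(x/n)(1-b)$, and
$$\tfrac13x\min(xy,1)\le na\le x\min(xy,1). \tag{5}$$
A subscript $t$ refers to $H_t$. Put $\Lambda_t=\lambda_1+\dots+\lambda_t$.

Call a Bernoulli layer:

- *dense* if $xy\ge L^2$;
- *wide* if $xy<L^2$ and $x>n/L$;
- *narrow* otherwise.

A narrow layer *overflows* if it has a vertex of degree greater than $L^3$. By convention, no other layer overflows.

### 5.1 One layer

**Lemma 10.** *Let $1\le|S|=s\le\ell$ and $w=n/(sL^8)$. For any layer $H$, write $Z=|N_H(S)|$ and $\rho=\rho_H(S)$. Then*
$$\mathbb E\big[z^Zw^\rho\,\mathbf 1(H\text{ does not overflow})\big]\le e^{-0.9\lambda s}.$$

*Proof.* **Pattern and narrow layers.** Condition on the isomorphism type of $H$, which we may assume has maximum degree at most $L^3$. Let $a'$ be its fraction of non-isolated vertices. Put $q'=1-a'\ge\varepsilon$ and $g=q'+za'$.

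Regard $H$ as fixed, and place $S$ into it by a uniform injection $\varphi$. Let $\Gamma$ join the vertices at distance 1 or 2 in $H$. Its maximum degree is at most $L^6$.

Each class of $S$ is connected in $\Gamma$. Each non-isolated singleton class has its own neighbour outside $S$. Hence
$$z^Zw^\rho\le\sum_Fw^{e(F)}\,\mathbf 1(\varphi(F)\subseteq\Gamma)\prod_{v\in S\setminus V(F)}z^{\mathbf 1(\varphi(v)\text{ is not isolated})}.$$
The sum is over forests on subsets of $S$ with no isolated vertices, including the empty forest.

Suppose $F$ has $i$ vertices. Given $\varphi$ on $V(F)$, Maclaurin's inequality bounds the expectation of the last product by
$$\Big(\frac{gn}{n-i}\Big)^{s-i}\le g^s(2/\varepsilon)^i .$$
Each placement of $V(F)$ has probability at most $(2/n)^i$. A tree with $j\ge2$ vertices has at most $na'L^{6(j-1)}$ embeddings in $\Gamma$. There are $\binom sjj^{j-2}\le(es)^j$ such trees on subsets of $S$.

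A sum over forests of products of tree weights is at most the exponential of the total tree weight. So the conditional expectation of $z^Zw^\rho$ is at most
$$g^s\exp\Big(\sum_{j\ge2}na'(L^6w)^{j-1}\Big(\frac{4es}{\varepsilon n}\Big)^j\Big)=g^se^{O(a's/L^2)}\le(q')^{0.99s}.$$
The last step uses $g\le q'e^{za'/\varepsilon}$ and $a'\le-\log q'$. For a pattern layer $q'=q$, and we are done.

For a narrow layer, $(q')^{0.99s}\le e^{-\tau X}$, where $\tau=0.99s/n=o(1)$ and $X$ counts the non-isolated vertices. Given the vertex set of the layer, $X$ is a sum of $x$ indicators of mean $1-b$, and each pair affects two of them. Finner's inequality gives
$$\mathbb Ee^{-\tau X}\le\exp\big(-\tfrac12x(1-b)(1-e^{-2\tau})\big)=e^{-(0.99-o(1))as}.$$
Since $a\le1/L$, we have $\lambda=(1+o(1))a$, and the bound follows.

In the remaining cases, let $V$ be the $x$-set of the layer and let $I=|V\cap S|$.

**Wide layers.** Here $y\le L^3/n$, so $syw=o(1)$ and $sw=o(x)$. Condition on $V$, with $I=i$. For $v\in V\setminus S$, let $D_v\sim\mathrm{Bin}(i,y)$ count its neighbours in $S$. Then
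$$\rho\le e(H[S])+\sum_v(D_v-1)_+,$$
and the terms on the right are independent. Also
$$\mathbb E\big[z^{\mathbf 1(D_v\ge1)}w^{(D_v-1)_+}\big]\le(1-y)^i+z\sum_{j\ge1}w^{j-1}(iy)^j\le1-(1-o(1))iy .$$
So the conditional expectation of $z^Zw^\rho$ is at most
$$(1+yw)^{i^2/2}e^{-(1-o(1))iy(x-i)}\le e^{-(1-o(1))ixy}\le b^{0.9i}.$$
By Maclaurin's inequality and concavity,
$$\mathbb Eb^{0.9I}\le\Big(1-\frac xn+\frac xnb^{0.9}\Big)^s\le q^{0.9s}\le e^{-0.9\lambda s}.$$

**Dense layers.** Given $I=i$, we have $\rho\le i$ and $Z\sim\mathrm{Bin}(x-i,\,1-(1-y)^i)$. The conditional expectation is therefore at most
$$w^i\exp\big(-\tfrac12(x-i)\min(iy,1)\big).$$
If $i\le x/L^2$, this is at most $w^ie^{-iL^2/4}\le n^{-3i}$. Otherwise $iy\ge1$, and it is at most $(2w)^ie^{-x/2}$. By Maclaurin's inequality,
$$\mathbb E[z^Zw^\rho]\le(1-x/n+n^{-3})^s+e^{-x/2+2wsx/n}\le(q+n^{-3})^s+e^{-x/4}.$$

We have $e^{-\lambda}=\max(q,1/n)$ and $\lambda\ge a\ge1/n$. Thus $q+n^{-3}\le e^{-\lambda}(1+n^{-2})\le e^{-0.95\lambda}$. Also $\lambda s\le2Lxs/n\le x/8$ and $x\ge L^2$, so $e^{-x/4}\le n^{-2}e^{-\lambda s}$. The total is at most
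$$e^{-0.95\lambda s}(1+n^{-2})\le e^{-0.9\lambda s}.\qquad∎$$

### 5.2 All times at once

Fix $S$, $s$ and $w$ as in Lemma 10. Let $E_t$ be the event that none of $H_1,\dots,H_t$ overflows. Define
$$Z_t=|N_{G_t}(S)|,\qquad J_t=|N_{H_t}(S)\cap N_{G_{t-1}}(S)|,\qquad r_t=\sum_{i\le t}\big(\rho_{H_i}(S)+J_i\big).$$
Adding $H_t$ causes at most $\rho_{H_t}(S)$ mergers of classes through its own partition of $S$. It causes at most one further merger for each shared outside neighbour. Hence $\rho_{G_t}(S)\le r_t$.

**Lemma 11.** *For all $r,\Lambda\ge0$,*
$$\mathbb P\big(\exists t:\ E_t,\ \Lambda_t\ge\Lambda,\ Z_t\le ks,\ r_t\ge r\big)\le(2L)^{ks}w^{-r}e^{-0.9s\Lambda}.$$

*Proof.* Consider
$$\Phi_t=(z/2)^{Z_t}\,w^{r_t}\,e^{0.9s\Lambda_t}\,\mathbf 1(E_t,\ Z_t\le ks),\qquad\Phi_0=1.$$
Write $Z=|N_{H_t}(S)|$ and $\rho=\rho_{H_t}(S)$. Since $Z_t=Z_{t-1}+Z-J_t$,
$$\Phi_t\le\Phi_{t-1}\,e^{0.9s\lambda_t}(z/2)^Zw^\rho(2w/z)^{J_t}\,\mathbf 1(H_t\text{ does not overflow}).$$

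Condition on the past, assuming $Z_{t-1}\le ks$. Condition also on $Z$, on $\rho$, and on whether $H_t$ overflows. By symmetry, $N_{H_t}(S)$ is then a uniform $Z$-subset of $[n]\setminus S$. By Maclaurin's inequality, the conditional mean of $(2w/z)^{J_t}$ is at most
$$\Big(1+\frac{2wks}{z(n-s)}\Big)^Z\le2^Z .$$
Lemma 10 now shows that $\Phi_t$ is a nonnegative supermartingale. The claim follows from the maximal inequality $\mathbb P(\max_t\Phi_t\ge u)\le1/u$. ∎

By appending further layers if necessary, we may define
$$t_0=\min\{t:\Lambda_t\ge0.7L\},\qquad t_1=\min\{t:\Lambda_t\ge2L\}.$$
Note that $\Lambda_{t_1}\le3L$.

**Lemma 12.** *Whp the following all hold.*

*(i) $E_{t_1}$ occurs.*

*(ii) $\delta(G_{t_1})\ge k$.*

*(iii) For every $t\in[t_0,t_1]$ with $\delta(G_t)\ge k$, the graph $G_t$ satisfies (1).*

*(iv) $G_{t_0-1}$ has an isolated vertex.*

*Proof.* (i) Let $j=\lceil L^3\rceil$. By (5), a narrow layer overflows with probability at most
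$$x(xy)^j/j!\le x\min(xy,1)(e/L)^j\le a/n.$$
The sum over $t\le t_1$ is at most $3L/n$.

(ii) Use (i) and Lemma 11 with $s=1$, $r=0$ and $\Lambda=2L$. The union bound over vertices is $n(2L)^kn^{-1.8}=o(1)$.

(iii) Use (i) and Lemma 11 with $r=s-1$ and $\Lambda=0.7L$. Since $\binom ns\le(eL^8w)^s$, the union bound over linked $s$-sets with at most $ks$ neighbours is at most
$$w\big(eL^8(2L)^kn^{-0.63}\big)^s\le n^{1-0.6s}.$$
The sum over $s\ge2$ is $o(1)$. Apply Observation 3.

(iv) For $t<t_0$ we have $q_t=e^{-\lambda_t}$. So the expected number of isolated vertices is at least $n^{0.3}$.

Let $q^{(2)}$ be the probability that two given vertices are both isolated in a layer. For a pattern layer, $q^{(2)}\le q^2$. For a Bernoulli layer, let $I$ count how many of the two lie in its $x$-set. Then
$$q^{(2)}=\mathbb Eb^I+\frac{x(x-1)}{n(n-1)}\,y(1-y)^{2x-3}\le q^2+\frac{(x/n)\,b(1-b)}{n-1}\le q^2+\frac{2qa}{n-1}.$$
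Here we used $(x-1)y(1-y)^{x-2}\le1-b$ and $(x/n)b(1-b)\le\min(q,a)\le2qa$.

Finally,
$$\sum_{t<t_0}a_t/q_t=\sum_{t<t_0}(e^{\lambda_t}-1)\le e^{\Lambda_{t_0-1}}\le n^{0.7}.$$
Hence $\prod_{t<t_0}q_t^{(2)}\le(1+o(1))\prod_{t<t_0}q_t^2$, and Chebyshev's inequality applies. ∎

### 5.3 Proof of Theorem 2(a)

Take $\alpha=1/(2k+2)$, $\gamma=\alpha^2/12$ and $\omega=\log L$. Inside $G_{t_0}$ we find red and blue edge sequences, each of length at least $M=\lfloor cn\omega^2\rfloor$, where $c>0$ is a small constant.

**Case 1: $\lambda_t>\omega^2$ for some $t\le t_0$.** This layer is Bernoulli, because pattern layers have $q\ge\varepsilon$. Both $1-x/n$ and $b$ are at most $q\le e^{-\omega^2}$. In particular its vertex set $V$ misses only $o(\ell)$ vertices.

Given $V$, the layer can be generated by a Poisson number of independent uniform draws of pairs in $V$. The mean is $\frac x2\log(1/b)\ge n\omega^2/3$. (If $y=1$, use infinitely many draws.) Whp there are at least $2M$ draws. Condition on $V$ and the number of draws. Colour the first $M$ red and the next $M$ blue.

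**Case 2: $\lambda_t\le\omega^2$ for all $t\le t_0$.** Let $\nu_t$ be the matching number of $H_t$. We claim that
$$\mathbb E\nu_t\ge\frac{\varepsilon n\lambda_t\omega^2}{2L}. \tag{6}$$

For a pattern of maximum degree $\Delta\le L/\omega^2$, we have $na\le2\Delta\nu$ and $\lambda\le a/\varepsilon$. This gives (6).

For a Bernoulli layer, thin the edges to density $y'=\min(y,1/x)$ and count isolated edges. By (5),
$$\mathbb E\nu\ge\binom x2y'(1-y')^{2x-4}\ge na/30 .$$
Since $a\ge\lambda/(1+\lambda)\ge\lambda/(2\omega^2)$, this also gives (6).

Put $\nu_t'=\min(\nu_t,\lfloor\gamma n\rfloor)\ge\gamma\nu_t$. By (6), the sum $\sum_{t\le t_0}\nu_t'$ has mean $\Omega(n\omega^2)$. Its variance is at most $n$ times its mean. So whp it is at least $3M$, if $c$ is small.

Condition on the $\nu_t$. In each $H_t$ with $t\le t_0$, choose uniformly an ordered matching with $\nu_t'$ edges. By symmetry these are independent uniform ordered matchings of $K_n$. Colour red the shortest initial run of matchings with at least $M$ edges in total. Colour the others blue. At least $M$ edges are blue.

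**Conclusion.** In both cases, after the conditioning, the blue sequence is fresh and independent of the red graph $R$. We check that $R$ satisfies (2) whp. Fix disjoint sets $S,Y$ with $|S|=s\ge\ell$ and $|Y|\ge n/2$.

In Case 1, each red draw joins $S$ to $Y$ with probability at least $s/(4n)$.

In Case 2, generate a red matching $u_1v_1,\dots,u_\nu v_\nu$ by revealing all the $u_i$ first. Each $v_i$ in turn lies in $Y$ with conditional probability at least $1/4$. By Maclaurin's inequality, the matching has no $S$–$Y$ edge with probability at most
$$\mathbb E(3/4)^{|\{i:\,u_i\in S\}|}\le\big(1-s/(4n)\big)^\nu .$$

In either case, $R$ has no $S$–$Y$ edge with probability at most $e^{-Ms/(4n)}=e^{-\Omega(s\omega^2)}$.

Suppose (2) fails at $S$. Then $N_R(S)$ lies in a $ks$-set $X$ disjoint from $S$. The set $Y=[n]\setminus(S\cup X)$ has size at least $n/2$ and receives no red edge from $S$. There are at most $(en/s)^{(k+1)s}=e^{O(s\omega)}$ choices of $(S,X)$, so (2) holds whp.

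By Proposition 4 and Lemma 12(iii), whp every $G_t$ with $t_0\le t\le t_1$ and $\delta(G_t)\ge k$ has $\mathcal P_k$. Lemma 12(iv) covers $t<t_0$. Lemma 12(ii) and monotonicity cover $t>t_1$. ∎

### 5.4 Proof of Theorem 2(b)

Now $q_t=e^{-\lambda_t}\ge\varepsilon$ for all $t\le T$. Put $D_v=\sum_{t\le T}\deg_{H_t}(v)$.

If $\Lambda_T<0.7L$, then $\theta\ge n^{0.3}$ and Lemma 12(iv) gives the claim. If $\Lambda_T\ge2L$, then $G_T\in\mathcal P_k$ whp, and
$$\theta\le nL^k\,\mathbb Ez^{D_1}\le nL^k\prod_t(q_t+za_t)\le nL^ke^{-0.9\Lambda_T}=o(1).$$

So assume $0.7L\le\Lambda_T<2L$. For $S=\{v\}$ we have $r_T=D_v-\deg_{G_T}(v)$. Apply Lemma 11 with $s=r=1$ and $\Lambda=0.7L$, together with Lemma 12(i). Whp every vertex of degree less than $k$ has degree exactly $D_v$. By (a), it therefore suffices to show that $X=|\{v:D_v<k\}|$ has $\mathbb E(X)_j\sim\theta^j$ for each fixed $j$.

We first show that, for any layer $H$ and any $d_1,\dots,d_j<k$,
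$$\mathbb P\big(\deg_H(i)=d_i\text{ for all }i\le j\big)=\prod_{i\le j}\mathbb P(\deg_H(i)=d_i)+O(a/n). \tag{7}$$

Let $\pi_d$ be the fraction of vertices of degree $d$ in $H$. Given the isomorphism type, the left side is a probability for sampling without replacement. It differs from $\prod_i\pi_{d_i}$ by $O((1-\pi_0)/n)$. Indeed, if some $d_i>0$, draw that vertex first and use $\pi_{d_i}\le1-\pi_0$. If all $d_i=0$, compare the factors one by one.

Expanding about the means gives
$$\mathbb E\prod_i\pi_{d_i}=\prod_i\mathbb E\pi_{d_i}+O\big(\max_{d<k}\operatorname{Var}\pi_d\big).$$
For a pattern layer the variances vanish. In a Bernoulli layer, switching one pair changes $n\pi_d$ by at most 2, and only if one of its ends has fewer than $k$ other neighbours. By the Efron–Stein inequality, Chernoff's bound and (5),
$$\operatorname{Var}(n\pi_d)\le4x^2y\,\mathbb P(\mathrm{Bin}(x-2,y)<k)=O(x\min(xy,1))=O(na).$$
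This proves (7).

Now work in the ring $\mathbb R[\xi_1,\dots,\xi_j]/(\xi_1^k,\dots,\xi_j^k)$. The sum of the absolute values of the coefficients is a submultiplicative norm on it. Put
$$\psi_t=\mathbb E\prod_i\xi_i^{\deg_{H_t}(i)},\qquad\phi_t=\prod_i\mathbb E\,\xi_i^{\deg_{H_t}(i)}.$$
The element $\phi_t$ is the constant $q_t^j\ge\varepsilon^j$ plus a nilpotent element of norm at most 1. So it has an inverse of norm $O(1)$. By (7), $\psi_t=(1+\eta_t)\phi_t$ with $\|\eta_t\|=O(a_t/n)$.

Since $\sum_t a_t\le2L$, multiplying over $t$ gives
$$\mathbb P(D_1,\dots,D_j<k)=\Big\|\prod_t\psi_t\Big\|=\big(1+O(L/n)\big)\Big\|\prod_t\phi_t\Big\|=\big(1+O(L/n)\big)(\theta/n)^j .$$
Hence $\mathbb E(X)_j\sim\theta^j$. ∎

## References

1. M. Ajtai, J. Komlós, E. Szemerédi, First occurrence of Hamilton cycles in random graphs, in *Cycles in Graphs*, North-Holland, 1985.
2. D. Ardickas, M. Bloznelis, R. Vaicekauskas, $k$-connectivity threshold for superpositions of Bernoulli random graphs, arXiv:2503.16925.
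3. D. Bal, R. Berkowitz, P. Devlin, M. Schacht, Hamiltonian Berge cycles in random hypergraphs, arXiv:1809.03596.
4. M. Bloznelis, On the strength of connectedness of unions of random graphs, arXiv:2602.02166.
5. M. Bloznelis, L. Leskelä, Clustering and percolation on superpositions of Bernoulli random graphs, *Random Structures Algorithms* 63 (2023), 283–342.
6. M. Bloznelis, T. Łuczak, Perfect matchings in random intersection graphs, *Acta Math. Hungar.* 138 (2013).
7. M. Bloznelis, I. Radavičius, On hamiltonicity of uniform random intersection graphs, *Liet. Mat. Rink.* 51 (2010), 443–447.
8. B. Bollobás, The evolution of sparse graphs, in *Graph Theory and Combinatorics*, Academic Press, 1984, 35–57.
9. B. Bollobás, A. Frieze, On matchings and Hamiltonian cycles in random graphs, in *Random Graphs '83*, North-Holland, 1985.
10. H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992).
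11. J. Friedman, N. Pippenger, Expanding graphs contain all small trees, *Combinatorica* 7 (1987), 71–76.
12. A. Frieze, M. Karoński, *Introduction to Random Graphs*, Cambridge University Press, 2016.
13. J. Komlós, E. Szemerédi, Limit distribution for the existence of Hamiltonian cycles in a random graph, *Discrete Math.* 43 (1983), 55–63.
14. M. Krivelevich, Long paths and Hamiltonicity in random graphs, in *Random Graphs, Geometry and Asymptotic Structure*, Cambridge University Press, 2016.
15. S. Nikoletseas, C. Raptopoulos, P. Spirakis, On the independence number and Hamiltonicity of uniform random intersection graphs, *Theoret. Comput. Sci.* 412 (2011).
16. D. Poole, On weak Hamiltonicity of a random hypergraph, arXiv:1410.7446.
17. L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976).
18. K. Rybarczyk, Sharp threshold functions for random intersection graphs via a coupling method, *Electron. J. Combin.* 18(1) (2011), P36; arXiv:0910.0749.
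19. K. Rybarczyk, The coupling method for inhomogeneous random intersection graphs, *Electron. J. Combin.* 24(2) (2017), P2.10; arXiv:1301.0466.
20. K. Rybarczyk, Hamilton cycles in the line graph of a random hypergraph, *Electron. J. Combin.* 31(2) (2024), P2.17.
21. J. Zhao, O. Yağan, V. Gligor, Monotone increasing properties and their phase transitions in uniform random intersection graphs, arXiv:1502.00405.
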